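\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Z}{Z}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\normaleq}{\trianglelefteq}
\newcommand{\sq}[1]{\tilde{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Normal subgroups of odd order $p^aq^b$ in monomial groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
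\maketitle

\textbf{Abstract.} It has been known since 1973 that a normal subgroup of
an $M$-group need not be an $M$-group. Whether this can happen for a normal
subgroup of odd order is an open question. We settle it for normal
subgroups whose order has two prime divisors: in an arbitrary $M$-group,
every normal subgroup of odd order $p^aq^b$ is an $M$-group. Loukaki proved
this when the whole group has odd order $p^aq^b$. More generally, the
conclusion holds for any normal subgroup of odd order having a series of
normal Hall subgroups in which each factor involves at most two primes.

\textbf{Introduction.} A character of a finite group is \emph{monomial} if
it is induced from a linear character of a subgroup. The group is an
\emph{$M$-group} if all its irreducible characters are monomial. Dornhoff
\cite{do} proved that normal Hall subgroups of $M$-groups are $M$-groups,
and asked about an arbitrary normal subgroup $N$ of an $M$-group $G$. Dade
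\cite{da1} and van der Waall \cite{wa} found a counterexample, in which $N$
has even order. The question has remained open for $N$ of odd order (see
the discussion of Question 1 in \cite{lo3}).

Most positive results restrict the group $G$. Thus $N$ is an $M$-group when
$G$ has a Sylow tower (Gunter \cite{gu}; see also \cite{czj}), when $G$ has
odd order and is nilpotent-by-supersolvable (Parks \cite{pa}), and when $G$
has odd order and Fitting height at most $3$ (Huang and Hua \cite{hh}).
Loukaki \cite{lo1} proved the same conclusion when $G$ has odd order
$p^aq^b$; see also Lewis \cite{le}. For unrestricted $G$, she proved it
when $N$ has a nilpotent normal subgroup of odd order with nilpotent factor
group \cite[Theorem C]{lo3}. Our result puts no restriction on $G$, and none
on the Fitting height of $N$.

\begin{main} Let $N$ be a subnormal subgroup of odd order in an $M$-group
$G$. Suppose that $N$ has a series $1=N_0\le N_1\le\dots\le N_k=N$ of normal
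Hall subgroups such that each index $[N_{i+1}:N_i]$ has at most two prime
divisors. Then $N$ is an $M$-group. In particular, every normal subgroup of
odd order $p^aq^b$ in an $M$-group is an $M$-group.
\end{main}

We do not settle the question for all $N$ of odd order. The remark after
Lemma \ref{Orbit} shows where our argument needs the restriction to two
primes.

The proof uses the linear limits of Dade and Loukaki \cite{dl}. Suppose
that $L\normaleq X$ and $\psi\in\Irr(L)$. If $\lambda$ is a linear
character, lying under $\psi$, of a normal subgroup of $X$ contained in $L$,
then the stabilizers $X(\lambda)$ and $L(\lambda)$, together with the
Clifford correspondent of $\psi$, form a \emph{linear reduction} of the
triple $(X,L,\psi)$. Making such reductions until no proper one is left, we
reach a \emph{linear limit} $(X',L',\psi')$. Its \emph{section} is $L'/Z'$,
where $Z'$ is the center of the induced character $(\psi')^{X'}$. The case
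of two primes in the Main Theorem comes from taking $X=L$ in

\begin{thmA} Let $L$ be a normal subgroup of odd order $p^aq^b$ in an
$M$-group $G$, and let $X$ be any subgroup of odd order containing $L$. Then
every linear limit of\/ $(X,L,\psi)$, for any $\psi\in\Irr(L)$, has an
abelian section.
\end{thmA}

For $X=G$ of order $p^aq^b$ this is the central result of \cite{lo1}. From
that work we take the plan of replacing $\psi$ by a character with better
extension properties. There the new character extends to a full Sylow
$q$-subgroup of its stabilizer. We ask for less. We show that a failure of
Theorem A is detected by the values modulo $2$ of one Brauer character on a
subgroup $\gen{s}\times Q$, where $Q$ is a $q$-group. So the new character
need only be fixed by this subgroup, and extend to a Sylow $q$-subgroup of
the centralizer of $s$. A congruence modulo $q$ then lets us use the
monomiality of $G$, whatever the other primes dividing $|G|$ may be.

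The first section collects facts about characters, including that
congruence. The second treats symplectic modules modulo $2$. The third and
fourth sections relate the sections of linear limits to monomial characters
and to towers of characters. The fifth contains two lemmas on coprime
actions, which are used in the sixth to construct the new character. In the
last section Theorem A is proved as part of Theorem \ref{LocalThm}, and the
Main Theorem as Theorem \ref{MainThm}.

\section{Groups and characters}\label{Chars}

Since $M$-groups are solvable, all our groups will be finite and solvable.
Throughout, $p$ and $q$ are distinct odd primes. We write $Y(\theta)$ for
the stabilizer of a character $\theta$ in $Y$, and $\Lin(Y)$ for the group
of linear characters of $Y$. Clifford theory, Gallagher's theorem, and the
standard properties of coprime actions will be used freely.

We need the following facts, in which $\pi$ is a set of primes and
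$K\normaleq Y$. They can be found in \cite[Chapter 2]{is2}, except for the
last, which follows from (c) and \cite[Chapter 11]{is1}.

\begin{proposition}\label{Special}
\textup{(a)} The product of a $\pi$-special and a $\pi'$-special character
is irreducible, and determines its two factors. Every primitive character is
such a product.

\textup{(b)} Restriction to a Hall $\pi$-subgroup sends the $\pi$-special
characters injectively to irreducible characters. Their kernels contain
every normal $\pi'$-subgroup.

\textup{(c)} Let $\theta\in\Irr(K)$ be $\pi$-special and $Y$-invariant. If\/
$Y/K$ is a $\pi$-group, then every member of\/ $\Irr(Y\mid\theta)$ is
$\pi$-special. If\/ $Y/K$ is a $\pi'$-group, then exactly one member is
$\pi$-special, and it extends $\theta$. We call it the canonical extension.

\textup{(d)} If\/ $Y=KU$, and $\theta\in\Irr(K)$ is $Y$-invariant with
$\theta_{K\cap U}$ irreducible, then restriction is a bijection of\/
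$\Irr(Y\mid\theta)$ onto $\Irr(U\mid\theta_{K\cap U})$.

\textup{(e)} \textup{(\cite[Theorem 2.29]{is2})} If\/ $2\notin\pi$ and
$J\le Y$ has $\pi$-index, then there is some $\varepsilon\in\Lin(J)$ with
$\varepsilon^2=1$ such that $(\varepsilon\theta)^Y$ is $\pi$-special
whenever it is irreducible and $\theta\in\Irr(J)$ is $\pi$-special.

\textup{(f)} If\/ $\theta\in\Irr(K)$ is $\pi$-special and $Y$-invariant, then
the character triple $(Y,K,\theta)$ is isomorphic to some $(Y^*,Z,\zeta)$,
where $Z$ is a central $\pi$-subgroup of\/ $Y^*$ and $\zeta$ is faithful.
\end{proposition}

Suppose that $A=Y/K$ is abelian and $\theta\in\Irr(K)$ is $Y$-invariant. Then
$\Lin(A)$ acts transitively on $\Irr(Y\mid\theta)$ by multiplication. If $K$
is central and $\theta$ is faithful, the stabilizer of any point consists of
the characters trivial on $\Z(Y)/K$.

\begin{lemma}\label{Fixed} Let $A=Y/K$ be abelian and $\theta\in\Irr(K)$ be
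$Y$-invariant. Let a group $T$ of order prime to $|A|$ act on $Y$, fixing $K$
and $\theta$. If\/ $T_0\le T$ and $\C_A(T_0)=\C_A(T)$, then $T$ fixes every
$T_0$-invariant member of\/ $\Irr(Y\mid\theta)$.
\end{lemma}
\begin{proof} By Glauberman's lemma, $T$ fixes some member, and the
$T_0$-invariant members form one orbit under $\C_{\Lin(A)}(T_0)$. This group
equals $\C_{\Lin(A)}(T)$, since both have order $|\C_A(T)|$.
\end{proof}

Let $F$ be a group of odd order with a central subgroup $Z$ containing
$[F,F]$. Baer's operation $a+b=ab[b,a]^{1/2}$ makes $F$ an abelian group,
with the same cosets of $Z$. If $M$ acts coprimely on $F$ and centralizes
$Z$, we have an additive decomposition
\begin{equation}\label{Baer} F=\C_F(M)\oplus F_M.
\end{equation}
The summand $F_M$ meets $Z$ trivially, maps onto $[F/Z,M]$, and is preserved
by every automorphism of $F$ normalizing the action of $M$. This gives the
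following well known extension property.

\begin{lemma}\label{Weil} Let $F$ be a $q$-group, with $Z$ as above, and let
$\zeta\in\Lin(Z)$ be faithful. Suppose that $T$ acts on $F$, centralizes $Z$,
and has a normal $q'$-subgroup $M$ with $\C_{F/Z}(M)=1$. Then some member
of\/ $\Irr(F\mid\zeta)$ extends to $F\rtimes T$.
\end{lemma}
\begin{proof} We have $\Z(F)=Z\times[\Z(F),M]$. After factoring out the
second factor we may assume that $\Z(F)=Z$. Then a unique $\beta\in\Irr(F)$
lies over $\zeta$. The map $\iota$ fixing $Z$ and negating $F_M$ is an
automorphism of $F$ commuting with $T$, and $\C_F(\iota)=Z$. In a
representation affording $\beta$ it is induced by a matrix of square $1$ and
trace $\pm1$, by \cite[Theorem 13.6]{is1}. The matrices inducing the elements
of $T$ commute with this one up to scalars, which are $1$ because its trace
is not zero. So they preserve its two eigenspaces. The dimensions of those
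spaces differ by $1$. Taking determinants, we see that the factor set of $T$
is a coboundary.
\end{proof}

We close this section with a congruence of the kind used to prove Brauer's
induction theorem. Fix a maximal ideal $\mathfrak q$ containing $q$ in the
ring of algebraic integers. Suppose that $L\normaleq Y$, that
$\psi\in\Irr(L)$ is $Y$-invariant, and that
\[ B=\gen{s}\times S\le Y, \]
where $S$ is a $q$-group and the order $o(s)$ is prime to $q|L|$. Any
extension $\hat\psi$ of $\psi$ to $L\gen{s}$ satisfies $\hat\psi(s)\ne0$, by
\cite[Theorem 13.6]{is1}. If $L\gen{s}\le U\le Y$ and
$\chi\in\Irr(U\mid\psi)$, then $\chi(s)/\hat\psi(s)$ is an algebraic integer,
by Gallagher's theorem. We say that $\chi$ is \emph{$B$-good} if $B\le U$ and
$\chi(s)/\hat\psi(s)\notin\mathfrak q$. This does not depend on the choice of
$\hat\psi$.

\begin{proposition}\label{Good}
\textup{(a)} If a $B$-good character of\/ $U$ is induced from
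$\eta\in\Irr(U_1)$, where $L\le U_1\le U$, then some $U$-conjugate of\/
$\eta$ is $B$-good.

\textup{(b)} Suppose that $\psi$ extends to $LS$, and that $SL/L$ is a Sylow
$q$-subgroup of\/ $\C_{Y/L}(s)$. If\/ $Z\le\Z(Y)$ has order prime to $|LB|$,
and $\zeta\in\Lin(Z)$, then $\Irr(Y\mid\psi\times\zeta)$ has a $B$-good
member.
\end{proposition}
\begin{proof} The number $\eta^U(s)/\hat\psi(s)$ is the sum of the algebraic
integers $\eta^g(s)/\hat\psi(s)$ over the cosets $U_1g$ fixed by $s$. The
$q$-group $S$ permutes these cosets without changing the terms. So some coset
fixed by $B$ has its term outside $\mathfrak q$. This proves (a).

In (b) we may take $\hat\psi$ to be a character of $LB$, by
\cite[Corollary 11.31]{is1}. Let $\xi$ be the class function of $LB\times Z$
equal to $o(s)(\hat\psi\times\zeta)$ on the coset $sLSZ$, and to zero
elsewhere. It is a linear combination of extensions of $\psi\times\zeta$,
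with roots of unity as coefficients. Any conjugate of $s$ in $sLSZ$ is
$L$-conjugate to $s$, by coprimeness. Hence
\[ \xi^Y(s)/\hat\psi(s)=[L\C_Y(s):LSZ]\notin\mathfrak q. \]
So one of the irreducible characters appearing in $\xi^Y$ is $B$-good.
\end{proof}

\section{Symplectic modules}\label{Symp}

Let $V$ be an $\FF_pX$-module with a non-singular, $X$-invariant, alternating
form. It is \emph{anisotropic} if it has no non-zero isotropic submodule. We
write $t_V$ for the Brauer character of a module $V$. Congruences modulo $2$
are taken in the ring of algebraic integers.

We call $x\in X$ \emph{unitary} if $x^{p^m}=x^{-1}$ for some $m\ge1$. For
such an $x$, any $\FF_pX$-module $I$ and its dual $I^*$ satisfy
$t_{I^*}(x)=t_I(x^{p^m})=t_I(x)$. If $I$ is an isotropic submodule of $V$,
then $V/I^\perp\cong I^*$. Hence
\begin{equation}\label{Witt} t_V(x)\equiv t_{I^\perp/I}(x)\pmod 2
\qquad\text{for unitary } x.
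\end{equation}

The next proposition says that these residues detect the action on an
anisotropic module. Its first part is a variant of Loukaki's theorem on
cyclic subgroups \cite{lo2}. The multiplicity argument at the start of the
proof goes back to \cite{da2}.

\begin{proposition}\label{Detect} Let $X$ have odd order, let $V$ be an
anisotropic $\FF_pX$-module, and let $O$ be a normal $p'$-subgroup of\/ $X$
acting non-trivially on $V$.

\textup{(a)} Some unitary $x\in X$ has $t_V(x)\not\equiv t_V(1)\pmod 2$.

\textup{(b)} If\/ $O$ is an abelian $q$-group, then there are a
$\{p,q\}'$-element $s$, a $q$-subgroup $Q$ of\/ $\C_X(s)$, and elements
$x,x'\in sQ$, such that $x'\in xO$ and $t_V(x)\not\equiv t_V(x')\pmod2$.
Furthermore, $p^m\equiv-1\pmod{q\,o(s)}$ for some $m\ge1$.
\end{proposition}
\begin{proof} The module $V$ is a perpendicular sum of simple self-dual
submodules. Let $V_1$ be one on which $O$ acts non-trivially, and let
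$\varphi$ be an irreducible Brauer constituent of $t_{V_1}$. Since $|X|$ is
odd, $\varphi$ is not real. So taking adjoints is a non-trivial involution
of the field $\End_X(V_1)$, and $(a,b)\mapsto a^*b$ is a Hermitian form on
$\Hom_X(V_1,V)$. This form has no non-zero isotropic vector, because $V$ is
anisotropic. So its dimension is $1$, and $\varphi$ has multiplicity $1$ in
$t_V$.

As $V_1$ is self-dual, there is some $m\ge1$ with
$\varphi(x^{p^m})=\varphi(x^{-1})$ for all $p$-regular $x$. Replacing $m$ by
an odd multiple, we may assume that $a=-p^m$ has $2$-power order modulo
$|X|_{p'}$. The map $x\mapsto x^a$ is then a permutation of $2$-power order
of the $p$-regular elements. It preserves $t_V$ and $\varphi$, and hence the
projective indecomposable character $\Phi$ belonging to $\varphi$. Its set
$U$ of fixed points consists of unitary elements. The inner products of
$\Phi$ with $t_V$ and with the trivial character are $1$ and $0$. Discarding
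the non-trivial orbits gives
\begin{equation}\label{Sums}
\sum_{x\in U}t_V(x)\Phi(x^{-1})\equiv1\quad\text{and}\quad
\sum_{x\in U}\Phi(x^{-1})\equiv0\pmod 2.
\end{equation}
So $t_V$ is not constant modulo $2$ on $U$, and (a) holds.

In (b) the distinct constituents of $\varphi_O$ are non-trivial, linear, and
odd in number. One of them equals its own $a$-th power. So $a\equiv1\pmod q$.
Since $a$ has $2$-power order, we even have $a\equiv1\pmod{|X|_q}$. Hence $U$
is a union of cosets of $O$. The sum of $\Phi$ over any such coset is zero,
because $\Phi_O$ has no trivial constituent. By \eqref{Sums}, some coset in
$U$ has elements $x,x'$ with $t_V(x)\not\equiv t_V(x')$. After conjugating
$x'$ by an element of $O$, we may assume that $x$ and $x'$ have the same
$q'$-part $s$. Their $q$-parts generate the required group $Q$.
\end{proof}

\section{Tame triples}\label{Tame}

We call a triple $(X,L,\psi)$ \emph{tame} if one of its linear limits has a
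nilpotent section. We define the section of any triple as we did for limits.
Here is what we need to know about these objects.

\begin{proposition}\label{Limits} Let $(X',L',\psi')$ be a linear limit of\/
$(X,L,\psi)$, with section $L'/Z'$.

\textup{(a)} If\/ $L\le Y\le X$, then induction is a bijection of\/
$\Irr(Y\cap X'\mid\psi')$ onto $\Irr(Y\mid\psi)$. Monomial characters
correspond to monomial characters.

\textup{(b)} If\/ $(X,L,\psi)$ is tame, then $X'$ fixes $\psi'$, and
$X(\psi)=X'L$. Modulo $\Ker(\psi')$ the group $Z'$ is cyclic and central in
$X'$. The section is abelian, with elementary Sylow subgroups, and is
anisotropic for the form given by commutation. As a symplectic
$X(\psi)/L$-group it is independent, to within isomorphism, of the choice of
the limit.

\textup{(c)} If the section of\/ $(X,L,\psi)$ itself is abelian, with
non-singular commutator form, then $L'/Z'$ is isomorphic as an $X/L$-group to
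$I^\perp/I$, for some invariant isotropic subgroup $I$ of that section.
\end{proposition}

The bijection in (a) is in \cite[\S4]{dl}. The statement about monomial
characters follows from \cite[Problem 6.11]{is1}; see \cite[\S3]{lo3}. Parts
(b) and (c) are in \cite[Theorem A and \S7]{dl}.

For a tame triple we write $V_p(X,\psi)$ for the Sylow $p$-subgroup of
$L'/Z'$. It is an anisotropic module for $X(\psi)/L$ over $\FF_p$. Since
$X'\le X(\psi)$, part (a) shows that the Clifford correspondent in $X(\psi)$
of a monomial member of $\Irr(X\mid\psi)$ is monomial whenever the triple is
tame.

The following result plays the part that \cite[Theorem B]{lo3} plays in
Loukaki's argument.

\begin{proposition}\label{Obstruct} Let $Y$, $L$, $\psi$ and $B$ be as in the
definition of $B$-good characters. Suppose that $|Y|$ is odd, that
$(X,L,\psi)$ is tame whenever $L\le X\le Y$, and that $\Irr(Y\mid\psi)$ has a
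monomial $B$-good member. Then there is some $X$ with $LB\le X\le Y$ such
that every normal $p'$-subgroup of\/ $X/L$ centralizes $V_p(X,\psi)$.
\end{proposition}
\begin{proof} Choose $X$ minimal such that $\Irr(X\mid\psi)$ has a monomial
$B$-good member $\chi$. Let $(X',L',\psi')$ be a linear limit of
$(X,L,\psi)$. The correspondent of $\chi$ in $X'$ is $\lambda^{X'}$, for some
$J\le X'$ and $\lambda\in\Lin(J)$. Some conjugate of $\lambda^{JL}$ is
$B$-good, by Proposition \ref{Good}(a). So $JL=X$ by minimality, and
$JL'=X'$.

We factor out $\Ker(\psi')$, which lies in $\Ker(\lambda)$. Then $Z'$ is
central and contained in $J$, and $\lambda$ is faithful on it. The subgroup
$(J\cap L')/Z'$ of the section is isotropic and invariant under $JL'$. Hence
$J\cap L'=Z'$, and $J/Z'\cong X/L$. Any normal $p'$-subgroup of $X/L$ is
therefore the image of a normal $p'$-subgroup $M$ of $J$.

Suppose that $M$ acts non-trivially on $V_p(X,\psi)$. Apply \eqref{Baer} to
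the Sylow $p$-subgroup $F$ of $L'$, and choose $e\ne1$ in $F_M$. Then
$e\notin J$. If $j\in J\cap J^e$, then $[e,j]\in J\cap L'=Z'$. So $e$ and
$e^j$ are elements of $F_M$ in the same coset of $Z'$, and hence are equal.
Thus $e$ centralizes $J\cap J^e$, and $\lambda$ agrees with $\lambda^e$ on
that subgroup. By Mackey's formula this contradicts the irreducibility of
$\lambda^{X'}$.
\end{proof}

\section{Towers}\label{Towers}

Let $G$ be a group with a series of normal subgroups
\begin{equation}\label{Series} 1=L_0<L_1<\dots<L_n=L,
\end{equation}
in which each $L_i/L_{i-1}$ is an elementary abelian $p$-group or $q$-group.
We call $i$ a \emph{$p$-level} or a \emph{$q$-level} accordingly. A
\emph{tower} for this series consists of subgroups $G_i$, $K_i$ and
characters $\varphi_i$, such that $G_0=G$, $K_0=1$, $\varphi_0=1$, and
\[ K_i=G_{i-1}\cap L_i,\qquad \varphi_i\in\Irr(K_i\mid\varphi_{i-1}),\qquad
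G_i=G_{i-1}(\varphi_i), \]
for $i=1,\dots,n$. Notice that $K_i=G_i\cap L_i$. Repeated use of Clifford
theory shows that $\psi_i=(\varphi_i)^{L_i}$ is irreducible, that
$G(\psi_i)=G_iL_i$, and that induction is a bijection of
$\Irr(Y\cap G_i\mid\varphi_i)$ onto $\Irr(Y\mid\psi_i)$ whenever
$L_i\le Y\le G$. We call $\psi=\psi_n$ the \emph{top} of the tower. Every
irreducible character of $L$ is the top of some tower.

By Proposition \ref{Special}(a,c) and \cite[Theorem 6.16]{is1}, we have
$\varphi_i=\alpha_i\beta_i$, with $\alpha_i$ $p$-special and $\beta_i$
$q$-special. At a $p$-level, $\beta_i$ is the canonical extension of
$\beta_{i-1}$, while $\alpha_i$ can be any member of
$\Irr(K_i\mid\alpha_{i-1})$. At a $q$-level the roles are reversed.

For each $p$-level $i$ the group
\[ W_i=\{\,\mu\in\Lin(K_i/K_{i-1})\mid\mu\varphi_i=\varphi_i\,\} \]
is an $\FF_pG_n$-module. The sum $f$ of the Brauer characters of these
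modules will be called the \emph{trace} of the tower. It lets us compare the
linear limits of different characters in different groups.

\begin{proposition}\label{Trace} Let $X$ be a subgroup of odd order with
$L\le X\le G$. Suppose, for each $i<n$, that $(X,L_i,\psi_i)$ is tame, and
that $L_{i+1}(\psi_i)$ centralizes $V_r(X,\psi_i)$, where $r$ is the member
of\/ $\{p,q\}$ not dividing $[L_{i+1}:L_i]$. Then $(X,L,\psi)$ is tame, and
\begin{equation}\label{TraceEq} t_{V_p(X,\psi)}(x)\equiv f(x)\pmod2
\end{equation}
for every unitary $x\in X\cap G_n$.
\end{proposition}
\begin{proof} We use induction on $n$, the case $n=0$ being trivial. Let
$(X',L',\psi')$ be a linear limit of $(X,L_{n-1},\psi_{n-1})$, with section
$L'/Z'$. Put $M=X'\cap L$, and let $\theta\in\Irr(M\mid\psi')$ induce $\psi$.
The reductions leading to this limit also lead from $(X,L,\psi)$ to
$(X',M,\theta)$. We factor out $\Ker(\psi')$. There are natural isomorphisms
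\begin{equation}\label{Isos}
M/L'\cong L(\psi_{n-1})/L_{n-1}\cong K_n/K_{n-1}.
\end{equation}

The group $M/L'$ centralizes the Sylow $r$-subgroup of $L'/Z'$ by hypothesis.
The other Sylow subgroup is a semisimple $X'/L'$-module, and the normal
subgroup $M/L'$ has order a power of its characteristic. So $M$ centralizes
all of $L'/Z'$. Commutation maps $M$ into $\Hom(L'/Z',Z')$, and maps $L'$
onto that group, since the form is non-singular. Hence $M=L'\C_M(L')$, and
$M/Z'\cong L'/Z'\times M/L'$ is abelian.

It follows that $\theta$ is the only irreducible character of $M$ lying over
some $\omega\in\Lin(\Z(M))$. The linear reduction $(X'(\omega),M,\theta)$ has
the abelian section $M/\Z(M)$, with non-singular form. By Proposition
\ref{Limits}(c), the triple $(X,L,\psi)$ is tame.

The group $M/\Z(M)$ contains a copy of $L'/Z'$, with factor group
$M/L'\Z(M)$. The dual of this factor group consists of all
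$\mu\in\Lin(M/L')$ such that $\mu\theta=\theta$. Both $\theta$ and
$\varphi_n$ induce the Clifford correspondent of $\psi$ in $L(\psi_{n-1})$,
and both inductions are bijections commuting with multiplication by linear
characters of the groups \eqref{Isos}. So that dual is $W_n$ if $n$ is a
$p$-level. Otherwise it is a $q$-group.

The coset $xL_{n-1}$ has a representative in $X'$. This fixes $\psi$, hence
$\theta$ and $\omega$, and its image in $X'/L'$ is unitary. Now \eqref{Witt}
and Proposition \ref{Limits}(b,c) show that $t_{V_p(X,\psi)}(x)$ is congruent
to $t_{V_p(X,\psi_{n-1})}(x)+t_{W_n}(x)$, with the last term omitted at a
$q$-level. This gives \eqref{TraceEq} by induction.
\end{proof}

\section{Coprime actions}\label{Coprime}

Our first lemma is due to Huang and Hua \cite[Theorem 3.1]{hh}. It extends
\cite[Theorem 5.1]{lo3}, where $s=1$. We include a short proof, which uses
the same device of changing signs as theirs.

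\begin{lemma}\label{Orbit} Let $B=\gen{s}\times S$ act on a $p$-group $R$,
where $S$ is a $q$-group and $o(s)$ is prime to $2pq$. If\/ $E$ is a finite
$\FF_q[R\rtimes B]$-module, then some $v\in\C_E(B)$ satisfies
$\C_R(v)=\C_R(\C_E(s))$.
\end{lemma}
\begin{proof} Put $R_0=\C_R(\C_E(B))$. The subspace
$\C_E(s)\cap[E,R_0\gen{s}]$ is $S$-invariant and has no non-zero $S$-fixed
vector. So it is zero, and $R_0=\C_R(\C_E(s))$. We find $v\in\C_E(B)$ with
$\C_R(v)=R_0$ by induction on $|R|+\dim E$.

If $R_0\ne1$, we apply induction to $\N_R(R_0)/R_0$ acting on $\C_E(R_0)$.
For the resulting $v$, the subgroup $R_0$ is self-normalizing in the
$p$-group $\C_R(v)$, and so equals it. If $E$ is decomposable, we add vectors
chosen in two summands. Thus we may assume that $R_0=1\ne R$, and that $E$ is
indecomposable. Then $R$ is faithful and $\C_E(B)\ne0$.

Suppose that every $B$-invariant abelian normal subgroup of $R$ is cyclic.
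Then $R$ has class at most $2$, by P. Hall's theorem
\cite[Theorem 5.4.9]{go}. The subgroup of order $p$ in $\Z(R)$ fixes no
non-zero vector. For any $v\ne0$ in $\C_E(B)$, the group $\C_R(v)$ therefore
meets $\Z(R)$ trivially. So $\C_R(v)\times\Z(R)$ is abelian, normal and
$B$-invariant, which forces $\C_R(v)=1$.

Otherwise some such subgroup is not homogeneous on $E$. Grouping its
homogeneous components, we obtain $E=\bigoplus_{\omega\in\Omega}E_\omega$,
where $|\Omega|>1$ and $RB$ permutes the summands primitively. Let $R_1$ be
the kernel of $R$ on $\Omega$. Then $R/R_1$ is trivial or regular. Take one
$\omega$ from each $B$-orbit for which $\C_{E_\omega}(B_\omega)\ne0$. By
induction that space has a vector $v_\omega$ whose centralizer in $R_1$
centralizes the whole space. We may take $v_\omega\ne0$.

Since $|RB|$ is odd, no non-zero vector lies in the same orbit as its
negative. Call one orbit in each opposite pair positive. Change signs so that
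exactly one $v_\omega$ is positive, and let $v$ be the sum of the distinct
$B$-images of all the $v_\omega$. Then $\C_R(v)$ preserves the set of
positions of the positive components of $v$. That set is a $B$-orbit, of
length prime to $p$. So $\C_R(v)$ fixes a point of $\Omega$, and lies in
$R_1$. It then centralizes each component of $v$, hence all of $\C_E(B)$.
Therefore $\C_R(v)=1$.
\end{proof}

The lemma fails if $R$ is merely a $q'$-group of odd order, even when $B=1$.
For example, the maps $v\mapsto cv^{7^i}$ of $\FF_{7^3}$ with $c^{57}=1$ form
a group of order $3^2\cdot19$ having no regular orbit. This is why the next
section treats only two primes.

\begin{lemma}\label{Largest} Let $s$ act coprimely on a $\{p,q\}$-group $Y$,
and let $T$ be a Sylow $q$-subgroup of\/ $\C_Y(s)$. Then some
$\gen{s}T$-invariant $p$-subgroup of\/ $Y$ contains all the others.
\end{lemma}
\begin{proof} We may assume $Y\ne1$. Let $A$ be a minimal $s$-invariant
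normal subgroup, and let $Y_1/A$ be the subgroup of $Y/A$ given by induction.
If $A$ is a $p$-group, then $Y_1$ will do. Otherwise $A$ is an abelian
$q$-group, and $\C_A(s)\le T$. Any $\gen{s}T$-invariant $p$-subgroup $R$
satisfies $[R,\C_A(s)]\le R\cap A=1$, and so lies in
$Y_2=\C_{Y_1}(\C_A(s))$. The $s$-invariant Sylow $p$-subgroups of $Y_2$ are
conjugate under its central subgroup $\C_A(s)$. So there is only one. It is
$T$-invariant and contains every such $R$.
\end{proof}

\section{Replacement}\label{Replacement}

We now replace a tower by one whose top extends, without changing the part of
its trace that we need. For a normal $q$-subgroup with a $p$-group above it,
results of this kind are \cite[Theorem D]{lo3} and
\cite[Proposition 3.3]{hh}. Here the series \eqref{Series} can have any
length, and $|G|$ may be even.

\begin{theorem}\label{Replace} Fix a tower $(G_i,K_i,\varphi_i)$ with trace
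$f$, and a Sylow $p$-subgroup $P$ of\/ $K_n$. Suppose that
$\gen{s}\times Q\le\N_{G_n}(P)$, where $Q$ is a $q$-group and $o(s)$ is prime
to $2pq$. Then there are a $q$-subgroup $S\ge Q$ of\/ $\C_G(s)$, and a tower
$(\sq G_i,\sq K_i,\sq\varphi_i)$ with top $\sq\psi$ and trace $\sq f$, such
that
\begin{enumerate}
\item[(a)] $\gen{s}\times S\le\sq G_n$, and $\sq f=f$ on $\gen{s}\times Q$;
\item[(b)] $\sq\psi$ extends to $LS$;
\item[(c)] $SL/L$ is a Sylow $q$-subgroup of\/ $\C_{G(\sq\psi)/L}(s)$.
\end{enumerate}
\end{theorem}
\begin{proof} The group $P_i=P\cap L_i$ is a Sylow $p$-subgroup of $K_i$. So
$\alpha_i$ restricts to an irreducible character $\delta_i$ of $P_i$. This is
$P$-invariant and restricts to a multiple of $\delta_{i-1}$. Let $D$ be the
stabilizer of $\delta_n$ in $\N_G(P)$. It fixes every $\delta_i$ and contains
$\N_{G_n}(P)$. Choose a Sylow $q$-subgroup $S\ge Q$ of $\C_D(s)$, and put
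$B=\gen{s}\times S$.

For $j=1,\dots,n$, let $H_j$ be the stabilizer of $\delta_{j-1}$ in
$\N_{L_j}(P)$. It is normalized by $D$, and by $H_k$ for $k\ge j$. So
$H=H_1H_2\cdots H_n$ is a $D$-invariant group, with $D\cap L\le H$ and
$P\normaleq H$. Since $H_k\cap L_{k-1}\le H_{k-1}$, we have
$H\cap L_j=H_1\cdots H_j$. We call a subgroup $R$ \emph{admissible} if it is
$B$-invariant and $P\le R\le PH_j$ for some $j$. The rest of the proof is
divided into steps.

\begin{step}\label{SylowStep} The group $S\cap L$ is a Sylow $q$-subgroup of\/
$\C_H(s)$. Suppose that $i$ is a $q$-level, and that $K$ is a
$P\gen{s}$-invariant subgroup of\/ $L_i$, with Sylow $p$-subgroup $P_i$, such
that $\N_K(P)\le H_i$. Then the image of\/ $S\cap L_i$ in $L_i/L_{i-1}$
contains the centralizer of\/ $P\gen{s}$ in $KL_{i-1}/L_{i-1}$.
\end{step}
\begin{proof} If $j$ is a $q$-level, then any $q$-element of $H_j$ fixes
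$\delta_{j-1}=\delta_j$ and centralizes $P/P_j$. By Lemma \ref{Fixed} it
fixes $\delta_{j+1},\dots,\delta_n$ in turn, and so lies in $D$. Hence
$D\cap L$ has $p$-power index in $H$. An $s$-invariant Sylow $q$-subgroup of
$D\cap L$ is then one of $H$. So $\C_{D\cap L}(s)$ and $\C_H(s)$ have Sylow
$q$-subgroups of the same order. This gives the first statement.

By the Frattini argument, $\N_K(P)$ covers the centralizer of $P$ in
$KL_{i-1}/L_{i-1}$. So the centralizer of $P\gen{s}$ lies in the image of
$\C_{H\cap L_i}(s)$. That group has $S\cap L_i$ as a Sylow $q$-subgroup, and
the second statement follows.
\end{proof}

\begin{step}\label{ClosedStep} The only admissible $p$-group is $P$.
\end{step}
\begin{proof} Let $R\le PH_j$ be an admissible $p$-group. We show by
induction that $R\le G_i$ for all $i<j$. Suppose that $0<i<j$ and
$R\le G_{i-1}$. Since $R$ fixes $\delta_i$, it fixes $\alpha_i$, by
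Proposition \ref{Special}(b). At a $p$-level it also fixes the canonical
extension $\beta_i$. At a $q$-level we have
$[R,S\cap L_i]\le R\cap L_i\le L_{i-1}$. Step \ref{SylowStep}, with $K=K_i$,
now shows that $R\gen{s}$ and $P\gen{s}$ have the same centralizer in
$K_i/K_{i-1}$. So $R$ fixes $\beta_i$ by Lemma \ref{Fixed}.

Thus $R\cap L_j$ is a $p$-subgroup of $G_{j-1}\cap L_j=K_j$ containing $P_j$.
It must equal $P_j$. Hence $R=P(R\cap H_j)=P$.
\end{proof}

We construct the characters $\sq\varphi_i=\sq\alpha_i\sq\beta_i$ one level at
a time, so that the following conditions hold:
\begin{enumerate}
\item[(A$_i$)] $PB\le\sq G_i$, the group $P_i$ is a Sylow $p$-subgroup of
$\sq K_i$, and $\sq\alpha_i$ restricts to $\delta_i$;
\item[(B$_i$)] $\sq\beta_i$ extends to $\sq K_iS$;
\item[(C$_i$)] if $R\le\sq G_i$ is admissible and $R/(R\cap L_i)$ is a
$p$-group, then $R\le P\sq K_i$.
\end{enumerate}
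They hold for $i=0$ by Step \ref{ClosedStep}. Assume them for $i-1$. Put
$K=\sq K_{i-1}$ and $\sq K_i=\sq G_{i-1}\cap L_i$.

\begin{step}\label{PStep} If\/ $i$ is a $p$-level, then the conditions can be
satisfied for $i$.
\end{step}
\begin{proof} The group $\N_{\sq K_i}(P)$ fixes $\sq\alpha_{i-1}$, and so lies
in $H_i$. Hence $P\N_{\sq K_i}(P)$ is admissible. It lies in $PK$ by
(C$_{i-1}$). By the Frattini argument, $PK/K$ is then self-normalizing in the
$p$-group $P\sq K_i/K$. Therefore $\sq K_i=P_iK$.

By Proposition \ref{Special}(d), a unique
$\sq\alpha_i\in\Irr(\sq K_i\mid\sq\alpha_{i-1})$ restricts to $\delta_i$. Let
$\sq\beta_i$ be the canonical extension of $\sq\beta_{i-1}$. Uniqueness gives
(A$_i$). The same proposition, applied to the subgroup $KS$ of $\sq K_iS$,
gives (B$_i$). Finally, (C$_i$) follows from (C$_{i-1}$), because
$L_i/L_{i-1}$ is a $p$-group.
\end{proof}

From now on $i$ is a $q$-level. The group $H\cap\sq G_{i-1}$ contains
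$S\cap L$. By Step \ref{SylowStep} we may apply Lemma \ref{Largest} to its
image in $\sq G_{i-1}/\sq K_i$, with $T$ the image of $S\cap L$. Let
$\Theta/\sq K_i$ be the resulting $p$-group. Then $\Theta$ is $B$-invariant,
and contains every admissible $R\le\sq G_{i-1}$ for which $R/(R\cap L_i)$ is
a $p$-group. Furthermore, $P\sq K_i\normaleq\Theta$.

We use bars for images in $\Gamma=\Theta B/K$, and put $A=\sq K_i/K$. Choose
a Hall $q'$-subgroup $M$ of $\bar\Theta\gen{\bar s}$ containing
$\bar P\gen{\bar s}$. Then $AM\normaleq\Gamma$. Put
\[ A_1=[A,M],\qquad A_2=\C_A(M),\qquad C=\C_A(P\gen{s}). \]
We have $A=A_1\times A_2$, and $A_2\le C\le\bar S$ by Step \ref{SylowStep}.
The complements to $A$ in $AM$ containing $\bar P\gen{\bar s}$ are permuted
by $\bar S$, and transitively by $C$. Hence $\bar S=CS_1$, where
$S_1=\N_{\bar S}(M)$. It follows that
\begin{equation}\label{Split}
S_1\cap A=A_2\qquad\text{and}\qquad A\bar S=A_1\rtimes S_1.
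\end{equation}

\begin{step}\label{BaseStep} Some $\Theta B$-invariant
$\beta^\circ\in\Irr(\sq K_i\mid\sq\beta_{i-1})$ extends to $\sq K_iS$. Any
$\nu\in\Lin(A)$ with $\nu\beta^\circ=\beta^\circ$ is trivial on $C$.
\end{step}
\begin{proof} By Proposition \ref{Special}(f) we may replace
$(\Theta B,K,\sq\beta_{i-1})$ by a triple $(\Gamma^*,Z,\zeta)$, where $Z$ is
a central $q$-group and $\zeta$ is faithful. Stars will denote inverse images
in $\Gamma^*$. By (B$_{i-1}$), the character $\zeta$ extends to some
$\mu\in\Lin(\bar S^*)$.

The commutator form on $A$ is $\Gamma$-invariant. So $A_1^*$ centralizes
$A_2^*$, and $C^*$ centralizes $[A,P\gen{s}]^*$. The group $C^*$ is abelian,
since $\mu$ is faithful on $Z$. Hence $C^*\le\Z(A^*)$, which gives the second
statement for any $\beta^\circ$.

The group $MS_1/A_2$ acts on $A_1^*$. By Lemma \ref{Weil}, some member of
$\Irr(A_1^*\mid\zeta)$ extends to the semidirect product. Pull this extension
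back to $A_1^*\rtimes S_1^*$, and multiply it by the restriction of $\mu$ to
$S_1^*$. By \eqref{Split}, the result is a character of the factor group
$A_1^*S_1^*=A^*\bar S^*$. Its restriction to $A^*$ is irreducible and
$M$-invariant, and is the required $\beta^\circ$.
\end{proof}

\begin{step}\label{QStep} If\/ $i$ is a $q$-level, then the conditions can be
satisfied for $i$.
\end{step}
\begin{proof} Apply Lemma \ref{Orbit} to the $p$-group $\Theta/P\sq K_i$ and
the module $E$ of all $P$-invariant members of $\Lin(A/A_2)$. We obtain a
$PB$-invariant $\nu\in E$ whose stabilizer in $\Theta$ centralizes $\C_E(s)$.
By \eqref{Split}, the character $\nu$ extends to $A\bar S$. Put
$\sq\beta_i=\nu\beta^\circ$, and let $\sq\alpha_i$ be the canonical extension
of $\sq\alpha_{i-1}$. Then (A$_i$) and (B$_i$) hold.

Let $R$ be as in (C$_i$). Then $R\le\Theta$, and $R\gen{s}$ induces a
$q'$-group of automorphisms of $A$. Write $\nu=\nu_0\nu_1$, where $R\gen{s}$
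fixes $\nu_0$, and $\nu_1\in[\Lin(A),R\gen{s}]$. Both factors are
$P\gen{s}$-invariant. The group $R\gen{s}$ fixes $\beta^\circ$ and
$\nu\beta^\circ$. So it fixes $\nu_1$ modulo the stabilizer of $\beta^\circ$
in $\Lin(A)$. By coprime action $\nu_1$ lies in that stabilizer, and so is
trivial on $C$ by Step \ref{BaseStep}. It is also trivial on $[A,P\gen{s}]$.
Hence $\nu_1=1$, and $R$ fixes $\nu$. Thus $R$ centralizes $\C_E(s)$. By
duality it centralizes $\C_{A_1}(P\gen{s})$, and therefore all of $C$.

The Sylow $q$-subgroup of $\bar R\gen{\bar s}$ is $\bar R\cap A$. Its
complements containing $\bar P\gen{\bar s}$ are conjugate under
$\bar R\cap C$, which we have just shown to be central. So there is only one
such complement, and $S$ normalizes it. Let $R_0$ be the set of elements of
$R$ whose images lie in that complement. Then $R_0$ is admissible,
$R_0/(R_0\cap L_{i-1})$ is a $p$-group, and $R\le R_0\sq K_i$. By (C$_{i-1}$)
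we have $R_0\le PK$. Hence (C$_i$) holds.
\end{proof}

The new tower is now complete. At a $p$-level, both $K_i/K_{i-1}$ and
$\sq K_i/\sq K_{i-1}$ are naturally isomorphic to $P_i/P_{i-1}$. By
Proposition \ref{Special}(a,b), the module $W_i$ for either tower corresponds
to $\{\,\mu\in\Lin(P_i/P_{i-1})\mid\mu\delta_i=\delta_i\,\}$. This and
(A$_n$) give (a). Both $\sq\alpha_n$ and $\sq\beta_n$ extend to $\sq K_nS$.
The product of their extensions induces an extension of $\sq\psi$ to $LS$,
and (b) holds. Finally,
\[ G(\sq\psi)=L\sq G_n=L\N_{\sq G_n}(P)\le LD. \]
Since $\C_{LD/L}(s)=\C_D(s)L/L$, the choice of $S$ gives (c).
\end{proof}

\section{Normal subgroups}\label{Normal}

To climb a series of Hall subgroups we need a hypothesis slightly weaker than
monomiality. Theorem A is the first conclusion below, for $Z=1$ and $\pi$ the
set of all odd primes.

\begin{theorem}\label{LocalThm} Let $\pi$ be a set of odd primes containing
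$p$ and $q$. Let $Z$ be a central $\pi'$-subgroup of\/ $G$, and
$\zeta\in\Lin(Z)$. Suppose that every member of\/ $\Irr(G\mid\zeta)$ is
induced from a character of\/ $\pi'$-degree. Let $L$ be a normal
$\{p,q\}$-subgroup of\/ $G$, let $X$ be a $\pi$-subgroup containing $L$, and
let $\psi\in\Irr(L)$. Then $(X,L,\psi)$ is tame.

Suppose also that $L\le O\normaleq G$, and that either $O/L$ is an abelian
$q$-group, or $O=X$ and $O/L$ is a $\{p,q\}'$-group. Then $(O\cap X)(\psi)$
centralizes $V_p(X,\psi)$. The same holds with $p$ and $q$ interchanged.
\end{theorem}
\begin{proof} We use induction on $|L|$. Take \eqref{Series} to be part of a
chief series of $G$. The theorem for each $L_i<L$, with $O=L_{i+1}$, gives
the hypotheses of Proposition \ref{Trace}. So tameness and \eqref{TraceEq}
hold for every $\pi$-subgroup containing $L$ and every tower.

Suppose that $(O\cap X)(\psi)$ acts non-trivially on $V_p(X,\psi)$. Choose a
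tower with top $\psi$ and trace $f$, and a Sylow $p$-subgroup $P$ of $K_n$.
Apply Proposition \ref{Detect} to $X(\psi)/L$. When $O/L$ is a $q$-group we
use part (b). In the other case we use part (a), taking $s=x$, $x'=1$ and
$Q=1$. The group $\N_{X\cap G_n}(P)$ maps onto $X(\psi)/L$, with a
$\{p,q\}$-group as kernel. So we can lift $s$ to an element of the same order
in it, and $Q$ to a $q$-subgroup centralizing that element. In this way we
obtain $\gen{s}\times Q\le\N_{X\cap G_n}(P)$ and elements
$x,x'\in\gen{s}\times Q$. These are unitary: in the first case this holds
because $p^m\equiv-1\pmod{q\,o(s)}$ implies
$p^{mq^e}\equiv-1\pmod{q^{e+1}o(s)}$. By \eqref{TraceEq} we have
\begin{equation}\label{Differ}
x'\in xO\qquad\text{and}\qquad f(x)\not\equiv f(x')\pmod2.
\end{equation}

Take $S$, $\sq\psi$ and $\sq f$ from Theorem \ref{Replace}, and put
$B=\gen{s}\times S$. Proposition \ref{Good}(b) gives a $B$-good
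$\chi\in\Irr(G(\sq\psi)\mid\sq\psi\times\zeta)$. The irreducible character
$\chi^G$ is induced from a character of $\pi'$-degree of some subgroup $J$.
We may take that character to be primitive. It is then a product
$\lambda\tau$, with $\lambda$ linear and $\pi$-special, and $\tau$
$\pi'$-special. Since $J\cap L\le\Ker(\tau)$, we may regard $\tau$ as a
character of $JL/L$. Then $(\lambda\tau)^{JL}=\eta\tau$, where
$\eta=\lambda^{JL}$ is irreducible.

After a conjugation we may assume that $\eta$ lies over $\sq\psi$. Let
$\eta_0$ be its Clifford correspondent in $U=(JL)(\sq\psi)$. Then
$\eta_0\tau_U$ induces $\chi$. By Proposition \ref{Good}(a), a further
conjugation in $G(\sq\psi)$ makes $\eta_0\tau_U$ $B$-good. Since $\tau(s)$ is
an algebraic integer, $\eta_0$ is $B$-good.

Let $X_1$ be a Hall $\pi$-subgroup of $JL$ containing $LB$. The sign
character $\varepsilon$ of Proposition \ref{Special}(e) for $J\le JL$ is
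trivial on the group $J\cap L$ of odd order. So it too is a character of
$JL/L$, and $(\varepsilon\lambda)^{JL}=\varepsilon\eta$ is irreducible, hence
$\pi$-special. Therefore
\[ \eta_{X_1}=(\lambda_{J\cap X_1})^{X_1} \]
is irreducible and monomial. Its Clifford correspondent in
$Y=X_1(\sq\psi)$ is the $B$-good character $(\eta_0)_Y$. This is monomial,
because $(X_1,L,\sq\psi)$ is tame.

Proposition \ref{Obstruct} now gives a $\pi$-subgroup $\sq X\ge LB$ such that
$O\cap\sq X$ centralizes $V_p(\sq X,\sq\psi)$. So $x$ and $x'$ act in the same
way on that module. By \eqref{TraceEq} for the new tower,
$\sq f(x)\equiv\sq f(x')\pmod2$. Since $\sq f=f$ on $\gen{s}\times Q$, this
contradicts \eqref{Differ}. The last statement holds by symmetry.
\end{proof}

\begin{corollary}\label{HallCor} With $G$ and $\pi$ as in Theorem
\ref{LocalThm}, let $O$ be a normal $\pi$-subgroup of\/ $G$ having a normal
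Hall $\{p,q\}$-subgroup $L$. Then any $\psi\in\Irr(L)$ has a monomial
extension to $O(\psi)$.
\end{corollary}
\begin{proof} Let $(O',L',\psi')$ be a linear limit of $(O,L,\psi)$. By the
theorem its section is anisotropic and centralized by $O'$. So that section
is trivial, and $\psi'$ is linear. Since $\psi'$ is invariant and $L'$ is a
normal Hall subgroup of $O'$, it extends to a linear character of $O'$. This
induces an extension of $\psi$ to $O'L=O(\psi)$.
\end{proof}

The Main Theorem is the case $i=k$ of

\begin{theorem}\label{MainThm} Let $G$, $N$ and $N_0,\dots,N_k$ be as in the
Main Theorem. Then any $\eta\in\Irr(N_i)$ has a monomial extension to
$N(\eta)$.
\end{theorem}
\begin{proof} First suppose that $N\normaleq G$, so that each $N_i$ is normal
in $G$. We use induction on $i$, the case $i=0$ being trivial. Let
$\theta\in\Irr(N_{i+1})$ lie over $\eta\in\Irr(K)$, where $K=N_i$. Choose
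odd primes $p\ne q$ not dividing $|K|$ such that $N_{i+1}/K$ is a
$\{p,q\}$-group. Let $\pi$ consist of $p$, $q$ and the prime divisors of
$[N:K]$. Then $K$ is a $\pi'$-group.

Any $\chi\in\Irr(G(\eta)\mid\eta)$ satisfies $\chi^G=\kappa^G$ for some
subgroup $U$ and some $\kappa\in\Lin(U)$. We may assume that $\kappa^{UK}$
lies over $\eta$. Its Clifford correspondent in $(UK)(\eta)$ induces $\chi$,
and has degree dividing the $\pi'$-number $[UK:U]$. So the triple
$(G^*,Z,\zeta)$ isomorphic to $(G(\eta),K,\eta)$, given by Proposition
\ref{Special}(f) for $\pi'$, satisfies the hypothesis of Theorem
\ref{LocalThm}. The subgroup of $G^*$ corresponding to $N(\eta)$ is
$Z\times O$, where $O\cong N(\eta)/K$ is a normal $\pi$-subgroup. Put
$M=N_{i+1}(\eta)$. By Corollary \ref{HallCor}, every irreducible character of
$M/K$ has a monomial extension to its stabilizer in $N(\eta)/K$.

By induction $\eta$ has an extension $\hat\eta=\lambda^{N(\eta)}$ with
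$\lambda\in\Lin(J)$. Here $JK=N(\eta)$, since $\hat\eta_K$ is irreducible. We
have $\theta=(\hat\eta_M\psi)^{N_{i+1}}$ for a unique $\psi\in\Irr(M/K)$. If
$Y$ is the stabilizer of $\psi$ in $N(\eta)$, then $N(\theta)=YN_{i+1}$ and
$Y\cap N_{i+1}=M$. Let $(\lambda_1)^Y$ extend $\psi$, where
$\lambda_1\in\Lin(J_1)$ and $K\le J_1\le Y$. Since $JJ_1=N(\eta)$, the
character
\[ \hat\eta_Y(\lambda_1)^Y=
\bigl(\lambda_{J\cap J_1}(\lambda_1)_{J\cap J_1}\bigr)^Y \]
is a monomial extension of $\hat\eta_M\psi$. It induces a monomial extension
of $\theta$ to $N(\theta)$. This proves the theorem for normal $N$.

Now let $N$ be subnormal, and let $\sigma_i$ be the set of prime divisors of
$[N_i:N_{i-1}]$. Define $F_0=1$ and $F_i/F_{i-1}=\mathrm
O_{\sigma_i}(G/F_{i-1})$. Subnormality gives $N_i\le F_i$ for each $i$. The
normal subgroup $F_k$ of $G$ has odd order, and each of its subgroups has a
series of the kind in the Main Theorem. So we may apply the case already
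proved first to $F_k$, and then to each term of a subnormal chain from $F_k$
down to $N$.
\end{proof}

\end{document}
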